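\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\TV}{TV}

\title{Estimating Eigenvalues and Traces Using\\ Kronecker Matrix-Vector Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an $N\times N$ symmetric matrix $A$, with $N=n^q$, that can be multiplied only by Kronecker vectors $x_1\otimes\cdots\otimes x_q$. Meyer, Swartworth and Woodruff showed that estimating its spectral norm or its trace takes $2^{\Omega(q)}$ queries if the queries are well conditioned, and left the case of general algorithms open. We settle both problems for all adaptive algorithms. Approximating the spectral norm within a constant factor takes $\widetilde\Theta(n^{q-1})$ queries, where the tilde hides powers of $\log N$. For a factor $\lambda$ we prove a lower bound of $\widetilde\Omega(\min\{N/(n\lambda^2),N/\lambda^4\})$, with matching algorithms over a wide range of $\lambda$. Our argument applies to every polynomially parametrized family of queries, including tensor trains. For the trace of a positive semidefinite matrix we show that the complexity is $2^{\Theta(q)}$, even when an exponentially large error factor is allowed. The tool here is a moment inequality for the overlap of a random Kronecker vector with an arbitrary tensor of low rank. It proves the near-orthogonality property conjectured for spans of Kronecker vectors when $n\geq3$, and we show that this property is false when $n=2$.
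\end{abstract}

\section{Introduction}

A vector in $\R^N$, with $N=n^q$, is a \emph{Kronecker vector} if it equals $x_1\otimes\cdots\otimes x_q$ for some $x_1,\ldots,x_q\in\R^n$. In the Kronecker matrix-vector model, an algorithm learns about an unknown matrix $A$ by choosing such a vector $x$ and receiving $Ax$. Each query may depend on the earlier answers, and only the number of queries is charged.

The model arises when $A$ acts on a tensor product space and is stored in compressed form. For instance, $A$ may be the Hamiltonian or the unnormalized density matrix of $q$ quantum particles, given as a tensor network. Such a matrix can be applied cheaply to a Kronecker vector, while a general vector is too long to write down. One would like to know its extreme eigenvalues and its trace \cite{BK21,MA23,MSW25}. We study the following version of these problems.

\begin{definition}
For $\lambda\geq1$, a $\lambda$-estimator for a quantity $f(A)$ is a randomized algorithm that, with probability at least $2/3$, outputs a number $L$ with $f(A)/\lambda\leq L\leq f(A)$. For the spectral norm $\|A\|$ the input is a real symmetric matrix. For the trace it is a real positive semidefinite (PSD) matrix. Answers to queries are exact, and computation is free.
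\end{definition}

With unrestricted queries and $\lambda=2$, the power method estimates the spectral norm from $O(\log N)$ products, and Hutchinson's method estimates the trace from $O(1)$. Meyer and Avron \cite{MA23} showed that Hutchinson's method has exponentially large variance when its probes are Kronecker vectors. Meyer, Swartworth and Woodruff \cite{MSW25} then proved lower bounds of the form $2^{\Omega(q)}$ for both problems. Their bounds allow adaptivity, but they assume that the matrix of query vectors is well conditioned, and they give nothing once its condition number is a large enough exponential. They left open whether the assumption is needed. As a step towards removing it, they conjectured that a random Kronecker vector has an unusually small projection onto the span of any few Kronecker vectors.

The assumption excludes useful algorithms. The vector $\bigotimes_i(a_i+sb_i)$ is a polynomial of degree $q$ in $s$. So from $q+1$ real queries, which may be very badly conditioned, one can extrapolate to $s=\sqrt{-1}$ and simulate a complex Kronecker query. Complex probes are exponentially better than real ones in Hutchinson's method \cite{MA23}. A general lower bound has to account for all cancellations of this kind.

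\subsection{Our Contributions}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||l|l|}
\hline
\multicolumn{3}{|c|}{\textbf{Spectral norm}}\\\hline
Kronecker, $\lambda=2$ & $\widetilde\Theta(n^{q-1})$ & Corollary~\ref{cor:tight}\\
Kronecker, general $\lambda$ & $\widetilde\Theta(\min\{N/(n\lambda^2),\,N/\lambda^4\})^*$ & Corollary~\ref{cor:tight}\\
$p$ parameters, degree $d$, $\lambda=2$ & $\Omega(N/(p\log 2d))$ & Theorem~\ref{thm:speclower}\\\hline
\multicolumn{3}{|c|}{\textbf{Trace}}\\\hline
Kronecker, $2\leq\lambda\leq 2\cdot1.02^q$ & $2^{\Theta(q)}$ & Proposition~\ref{prop:traceupper}, Theorem~\ref{thm:tracelower}\\\hline
\end{tabular}
\caption{Query complexities, with no assumption on conditioning. The lower bound marked $*$ holds for all $\lambda$. The upper bound holds for $2\leq\lambda\leq\max\{2\sqrt n,(n/11)^{q/4}\}$.}
\end{table}

\paragraph{Tight Bounds for the Spectral Norm.}
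Every vector is a sum of $n^{q-1}$ Kronecker vectors, so the power method can be simulated with $O(n^{q-1}\log N)$ queries. We show that every $2$-estimator needs $\Omega(n^{q-1}/(q\log q))$. This removes the conditioning assumption, and it raises the base of the exponent from a constant to the optimal value $n$. The bound already has content for $q=2$, where it is $\Omega(\sqrt N)$. We also find the dependence on $\lambda$, which changes from $\lambda^{-2}$ to $\lambda^{-4}$ at $\lambda=\sqrt n$.

\paragraph{Other Structured Queries.}
The lower bound uses only the number of parameters in a query. If queries are given by a low-degree polynomial in $p$ parameters, then about $N/p$ of them are necessary. For example, tensor trains of bond dimension $\chi$ need $\Omega(n^{q-1}/(\chi^2q\log q))$ queries.

\paragraph{Spans of Kronecker Vectors.}
Let $v$ be a Kronecker product of independent uniform unit vectors in $\R^n$, where $n\geq3$. For every subspace $\mathcal W$ spanned by $t$ Kronecker vectors, we prove
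\[
\pr\big(\|\Pi_{\mathcal W}v\|^2\geq 0.98^q/N\big)\leq t^{4/3}\,0.99^q .
\]
This is the property conjectured in \cite{MSW25}. For $n=2$ it fails with $t=q+1$, but it holds again if the factors of $v$ are complex.

\paragraph{An Exponential Bound for the Trace.}
We show that a $\lambda$-estimator for the trace with $t$ Kronecker queries must satisfy $\lambda t^4=\Omega(1.03^q)$, for every $n\geq2$. The algorithm sees the entire vector $Ax$, so the bound also covers vector-matrix-vector queries. Since $O(q2^q)$ queries suffice, the complexity is $2^{\Theta(q)}$. We do not determine the base.

\subsection{Our Techniques}

\paragraph{Rank in Place of Conditioning.}
Our starting point is the lower bound of Needell, Swartworth and Woodruff \cite{NSW22} for one-sided PSD testing. They replace $t$ rank-one queries by their span, and compute from fourth moments how much of a random matrix $vv^T$ lies in that span. The only property of the span they then need is that its members have rank at most $t$. Rank is unaffected by cancellation, so conditioning never enters. We carry this idea from matrices to tensors of order $q$.

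For a tensor $y$, the fourth moment of its overlap with a random complex Kronecker vector is an average over all the ways of flattening $y$ into a matrix. This identity also underlies the product test of Harrow and Montanaro \cite{HM13}. Combined directly with a rank bound, it shows only that overlaps are occasionally large, whereas we need them to be typically small. We therefore apply the identity to a dual vector. This gives an upper bound on the moment of order $4/3$, which is exact for tensors of rank one.

\paragraph{The Trace.}
As in \cite{MSW25}, we plant a random Kronecker spike. A spike heavy enough to change the trace would stand out in $Ax$ against isotropic noise, even if its overlap with $x$ is unusually small. So we reveal a list of candidate spikes in advance, and correlate the noise so that it is large along every candidate. The span of the queries can be close to only a few members of the list.

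\paragraph{The Spectral Norm.}
Here we use the spiked Wigner matrices of Simchowitz, El Alaoui and Recht \cite{SER18}, with an unstructured spike. The power method finds the spike by feeding answers back as queries. A tensor of low rank cannot do this, because it is nearly orthogonal to the span of the Gaussian noise in the answers. We show that while this orthogonality lasts, the posterior law of the spike is strongly log-concave on the subspace seen so far. Its covariance then controls the likelihood ratio, as in classical filtering \cite{Dun70} and stochastic localization \cite{Eld13}.

Our adaptive algorithm borrows a second idea from \cite{NSW22}, whose iteration replaces $A$ by the cheaper unbiased estimate $gg^TA$ with $g$ Gaussian. We make this replacement in a single tensor factor. Random compression of power iterates also appears in \cite{LWe17}. Our non-adaptive algorithm applies the bilinear sketch of Andoni and Nguyen \cite{AN13} to $A^2$, with Kronecker probes.

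\subsection{Additional Related Work}

\paragraph{Matrix-Vector Lower Bounds.}
For unrestricted queries, lower bounds are known for eigenvalue problems \cite{SER18,BHSW20}, low-rank approximation \cite{BN23,ZWZ26} and linear systems \cite{DEM26}. They cannot give our bounds, since our problems need only $O(\log N)$ unrestricted queries. The dependence $\lambda^{-4}$ is known to be optimal for non-adaptive linear sketches of the spectral norm \cite{LW16}.

\paragraph{Structured Probes.}
Specific estimators with Kronecker probes are analyzed in \cite{AKK20,BK21,MA23}. Tensor-train probes of bond dimension $O(q)$ have constant relative variance \cite{RR20}. Thus tensor trains make the trace easy, while by our results the spectral norm stays hard. Covering bounds for tensors of low rank that need no conditioning assumption were given by Zhang and Kileel \cite{ZK23}. Lemma~\ref{lem:width} is a statement of the same kind.

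\subsection{Notation}

We assume $n,q\geq2$ and set $N=n^q$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|M\|_r$ for the Schatten $r$-norm, and $\|M\|_F$ for the Frobenius norm. The orthogonal projection onto $\mathcal W$ is $\Pi_{\mathcal W}$, and total variation distance is $\TV$. A Gaussian matrix has independent $\mathcal N(0,1)$ entries. The letters $c$ and $C$ denote positive absolute constants, which may differ from line to line.

A \emph{$(p,d)$-family} is the image of a polynomial map $\R^p\to\R^N$ of degree at most $d$, where $p,d\geq1$. Kronecker vectors form an $(nq,q)$-family, and tensor trains of bond dimension $\chi$ form an $(nq\chi^2,q)$-family. Given a family, $\mathcal V_t$ is the set of linear combinations of $t$ of its members. A vector has \emph{rank} at most $t$ if it is a sum of $t$ Kronecker vectors, real or complex.

\section{The spectral norm}

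\subsection{Two estimators}

\begin{thm}\label{thm:power}
For $\lambda\geq2$ there is a $\lambda$-estimator for the spectral norm that makes $O(n^{q-2}(1+n/\lambda^2)\log N)$ Kronecker queries.
\end{thm}

\begin{proof}
Let $G_1,G_2,\ldots$ be independent $n\times k$ Gaussian matrices, and put $R_i=I_{n^{q-1}}\otimes(G_iG_i^T/k)$. Starting from a uniform unit vector $y_0$, we iterate
\[
x_i=R_iy_{i-1},\qquad y_i=Ax_i\qquad(1\leq i\leq T),
\]
and output $L=\max_i\|y_i\|/\|x_i\|$, where $0/0=0$. Clearly $L\leq\|A\|$. Each $x_i$ is a sum of $k$ vectors $z\otimes g$ with $z\in\R^{n^{q-1}}$ and $g\in\R^n$, so one step costs $n^{q-2}k$ queries.

Suppose $A\neq0$, and let $u$ be a unit eigenvector whose eigenvalue has magnitude $\|A\|$. For fixed $y$ we have $\E\|R_iy\|^2=\sigma^2\|y\|^2$, where $\sigma^2=1+(n+1)/k$. Also $\inner{u}{R_iy}$ is a quadratic polynomial in Gaussians with mean $\inner uy$. By the Carbery--Wright inequality \cite{CW01}, its magnitude is below $\eta|\inner uy|$ with probability at most $C\sqrt\eta$. Hence the non-negative variables
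\[
\xi_i=\log_+\frac{|\inner{u}{y_{i-1}}|}{|\inner{u}{x_i}|}+\log_+\frac{\|x_i\|}{\sigma\|y_{i-1}\|}
\]
satisfy $\E\xi_i\leq C$. The overlaps $\rho_i=|\inner{u}{y_i}|/\|y_i\|$ obey
\[
\rho_i\geq\frac{\|A\|}{L}\cdot\frac{|\inner{u}{x_i}|}{\|x_i\|}\geq\frac{\|A\|}{\sigma L}\,e^{-\xi_i}\rho_{i-1}.
\]
Since $\rho_T\leq1$, it follows that
\begin{equation}\label{eq:power}
\|A\|\leq\sigma L\,\rho_0^{-1/T}\exp\Big(\frac1T\sum_i\xi_i\Big).
\end{equation}
With probability $0.9$ we have both $\rho_0\geq1/(100\sqrt N)$ and $\sum_i\xi_i\leq CT$. Taking $T=\lceil\log N\rceil$ gives $\|A\|\leq C_0\sigma L$ for an absolute constant $C_0$.

If $\lambda\geq2C_0$, choose $k=\lceil8C_0^2n/\lambda^2\rceil$, so that $C_0\sigma\leq\lambda$. If $2\leq\lambda<2C_0$, use $R_i=I$ at a cost of $n^{q-1}$ queries per step. Then \eqref{eq:power} holds with $\sigma=1$ and $\xi_i=0$, and $T=O(\log N)$ suffices.
\end{proof}

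For larger $\lambda$ we do not need adaptivity.

\begin{thm}\label{thm:sketch}
For $\lambda\geq2$ there is a non-adaptive $\lambda$-estimator for the spectral norm that makes $O(\lambda^{-4}N\log N+11^q)$ Kronecker queries.
\end{thm}

\begin{proof}
Let $t=\lceil C(\lambda^{-4}N\log N+11^q)\rceil$. We may assume $t\leq N$, since otherwise we read all of $A$. Let $x$ be a Kronecker product of independent uniform vectors on the sphere of radius $\sqrt n$. Then $\|x\|^2=N$ and $\E xx^T=I$. For a unit vector $v$, Minkowski's inequality applied one factor at a time gives $\E\inner xv^4\leq3^q$ and $\E\inner xv^8\leq105^q$ (see \cite{AKK20}).

Let $X$ and $Y$ each have $t$ independent copies of $x$ as columns. For a fixed unit $v$, Markov's inequality for the fourth central moment gives
\begin{equation}\label{eq:conc}
\pr\Big(\big|\|X^Tv\|^2-t\big|>\frac t2\Big)\leq\frac{16\,(3t^2\,9^q+2t\,105^q)}{t^4}\leq\frac1{100t},
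\end{equation}
and the same holds for $Y$. With $2t$ queries we form $M=(AX)^T(AY)=X^TA^2Y$. For the analysis, scale so that $\|A\|=1$. Applying \eqref{eq:conc} first to $Y$ and then to $X$ shows that $\|M\|\geq t/2$ with probability $0.98$.

For the other direction we use the matrix Chernoff bound \cite{Tro15}: independent PSD $m\times m$ matrices $Z_i$ of norm at most $b$ satisfy $\E\|\sum Z_i\|\leq2\|\E\sum Z_i\|+b\log m$. It first gives $\E\|Y\|^2\leq CN\log N$. Given $Y$, the rows of $M$ are independent, and each has second moment matrix $Y^TA^4Y$, of norm at most $\|Y\|^2$. Let $M'$ be $M$ with every row of squared length above $2tN$ set to zero. By \eqref{eq:conc} for $Y$ and a union bound, $M'=M$ with probability $0.99$. A second application of the matrix Chernoff bound gives $\E\|M'\|^2\leq CtN\log N$.

Thus, for an absolute constant $C_1$ and with probability $0.9$,
\[
\tfrac t2\|A\|^2\leq\|M\|\leq C_1\sqrt{tN\log N}\,\|A\|^2 .
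\]
The two coefficients differ by a factor of at most $\lambda^2$, so we output $L=(\|M\|/(C_1\sqrt{tN\log N}))^{1/2}$.
\end{proof}

\subsection{Lower bounds}

\begin{thm}\label{thm:speclower}
A $\lambda$-estimator for the spectral norm whose queries lie in a fixed $(p,d)$-family must make at least
\[
c\min\Big\{\frac{N}{\lambda^2p\log2d},\ \frac N{\lambda^4}\Big\}
\]
queries. This holds even if the input is promised to be PSD.
\end{thm}

\begin{corollary}\label{cor:tight}
For $2\leq\lambda\leq\max\{2\sqrt n,(n/11)^{q/4}\}$, the optimal number of Kronecker queries for a $\lambda$-estimator of the spectral norm is $\min\{N/(n\lambda^2),N/\lambda^4\}$, up to a factor of $O(q\log q\log N)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:speclower} with $(p,d)=(nq,q)$. For the upper bound use Theorem~\ref{thm:power} if $\lambda\leq2\sqrt n$. Otherwise $11^q\leq N/\lambda^4$, and we use Theorem~\ref{thm:sketch}.
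\end{proof}

We need two lemmas, both of which will be used again for the trace. The first rests on the following consequence of Warren's theorem \cite{War68,GJ95}.
\begin{quote}
(VC) If $F(\theta,x)$ is, for each $x$, a real polynomial of degree at most $d$ in $\theta\in\R^m$, then the sets $\{x:F(\theta,x)>0\}$ form a class of VC dimension $O(m\log2d)$.
\end{quote}

\begin{lem}\label{lem:width}
Fix a $(p,d)$-family and an $N\times N$ matrix $M$, and let $\mathcal U$ be the set of unit vectors in $M\mathcal V_t$. If $G$ is an $N\times r$ Gaussian matrix, then
\[
\E\sup_{v\in\mathcal U}\big|\|G^Tv\|-\sqrt r\big|\leq C\sqrt{tp\log2d}.
\]
\end{lem}

\begin{proof}
The cone $M\mathcal V_t$ is the image of a polynomial map of degree at most $d+1$ in $t(p+1)$ variables. By (VC), the halfspaces $\{x:\inner xv>0\}$ with $v\in\mathcal U$ have VC dimension at most $D=Ctp\log2d$. Their $\eta$-covering number in $L^2$ of any probability measure is therefore at most $(2/\eta)^{CD}$ \cite[Theorem 8.3.18]{Ver18}. Under the Gaussian measure, the halfspaces of $v$ and $v'$ differ on a set of measure $\angle(v,v')/\pi\geq\|v-v'\|/\pi$. So $\mathcal U$ has Euclidean $\eta$-covering number at most $(C/\eta)^{CD}$. Dudley's inequality bounds its Gaussian width by $C\sqrt D$, and the matrix deviation inequality \cite[Theorem 9.1.1]{Ver18} gives the claim.
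\end{proof}

The second lemma is a standard stopping argument.

\begin{lem}\label{lem:energy}
Suppose that $dP_1/dP_0=\exp(\int_0^t\inner{b_s}{dY_s}-\frac12\mathcal E)$, where $Y$ is a standard Brownian motion under $P_0$, the process $b$ is bounded and predictable, and $\mathcal E=\int_0^t\|b_s\|^2ds$. Then
\[
\TV(P_0,P_1)\leq P_0(\mathcal E>0.01)+0.11 .
\]
The same holds in discrete time, with sums in place of integrals and standard normal increments.
\end{lem}

\begin{proof}
Let $\Lambda=dP_1/dP_0$. Define $\Lambda'$ in the same way, but set $b$ to zero as soon as continuing would take $\mathcal E$ above $0.01$. Under $P_0$ we have $\E\Lambda'=1$. Moreover $(\Lambda')^2$ is at most $e^{0.01}$ times the exponential martingale of twice the stopped process, so $\E(\Lambda')^2\leq e^{0.01}$. Therefore
\[
\TV(P_0,P_1)=\E(1-\Lambda)_+\leq P_0(\Lambda\neq\Lambda')+\E|1-\Lambda'|\leq P_0(\mathcal E>0.01)+\sqrt{e^{0.01}-1}.\qedhere
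\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speclower}]
Suppose that an estimator makes $t\geq1$ queries, where $t$ is below the stated bound and $c$ is small. In particular $N$ is large. Put $\beta=7\lambda$. Let $G$ be symmetric with independent centered Gaussian entries, of variance $1/N$ above the diagonal and $2/N$ on it. Let $u$ be uniform on the unit sphere of $\R^N$. We compare the null input $3I+G$ with the planted input $3I+G+\beta uu^T$.

With probability $0.99$ we have $\|G\|\leq3$. Then both inputs are PSD, the first has norm at most $6$, and the second has norm at least $7\lambda$. So the estimator's outputs on the two inputs are at total variation distance at least $0.3$. We will show that this is impossible.

\medskip\noindent\textbf{Step 1: A stronger oracle.}
Apply Gram--Schmidt to the queries to obtain $w_1,\ldots,w_t$, with $w_i=0$ when a query is redundant. The span of these vectors lies in $\mathcal V_t$, and it suffices to supply the products $Aw_i$.

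Let $\Pi_i$ project onto the orthogonal complement of $w_1,\ldots,w_{i-1}$. Since $A$ is symmetric, the only new part of $Aw_i$ is $\Pi_i(A-3I)w_i$. By rotation invariance, conditioning on $u$ and the history leaves the compression of $G$ to the range of $\Pi_i$ distributed as a fresh matrix of the same type (as in \cite{SER18}). So in the planted case the new part has conditional law
\[
\mathcal N\big(\beta\inner{w_i}{u}\Pi_iu,\ (\Pi_i+w_iw_i^T)/N\big),
\]
and in the null case it has this law with mean zero. In both cases it can be simulated from one sample $z_i$, by projecting and adding independent noise along $w_i$. Here $z_i\sim\mathcal N(\beta\inner{w_i}{u}u,I/N)$ in the planted case and $z_i\sim\mathcal N(0,I/N)$ in the null case.

We reveal these samples in continuous time. Under $P_0$ the algorithm watches a standard Brownian motion $(Y_s)_{0\leq s\leq t}$ in $\R^N$. Under $P_1$ the process has drift $\sqrt N\beta\inner{w_i}{u}u$ on $(i-1,i]$. It takes $z_i=(Y_i-Y_{i-1})/\sqrt N$. All other randomness of the algorithm and the simulation is drawn at time zero. It remains to show that $\TV(P_0,P_1)<0.3$.

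\medskip\noindent\textbf{Step 2: The likelihood ratio.}
Fix a time $s$ and write $w=w_{\lceil s\rceil}$. Define $N\times t$ matrices $W,Z$ and a diagonal $t\times t$ matrix $S$, all depending on $s$, by
\[
We_i=w_i\mathbf 1_{i\leq\lceil s\rceil},\qquad Ze_i=\frac{Y_{s\wedge i}-Y_{s\wedge(i-1)}}{\sqrt N},\qquad S_{ii}=s\wedge i-s\wedge(i-1).
\]
For $x\in\R^N$ put $a=W^Tx$ and
\begin{equation}\label{eq:Q}
Q(x)=\|x\|^2-2\beta\inner{Za}{x}+\beta^2a^TSa=\|x-\beta Za\|^2-\beta^2a^T(Z^TZ-S)a .
\end{equation}
By Girsanov's theorem, the likelihood ratio up to time $s$ for a fixed spike $u$ is
\[
\Lambda_s^u=\exp\big(-\tfrac N2(Q(u)-\|u\|^2)\big),
\]
and it satisfies $d\Lambda^u_s=\Lambda_s^u\sqrt N\beta\inner wu\inner u{dY_s}$. Averaging over $u$ shows that $dP_1/dP_0$ has the form in Lemma~\ref{lem:energy}, with
\begin{equation}\label{eq:drift}
b_s=\sqrt N\beta\,\Gamma w,\qquad\Gamma=\frac{\E_u[\Lambda_s^u\,uu^T]}{\E_u[\Lambda_s^u]}.
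\end{equation}
The matrix $\Gamma$ is the second moment of the posterior law of $u$.

\medskip\noindent\textbf{Step 3: The queries stay away from the noise.}
We claim that with $P_0$-probability $0.9$, at all times $s\leq t$,
\begin{equation}\label{eq:good}
\|Z^TZ-S\|\leq\frac1{8\beta^2}\qquad\text{and}\qquad\|W^TZ\|\leq\frac1{2\beta}.
\end{equation}
Let $\mathcal U$ be the set of unit vectors in $\mathcal V_t$. Whatever the algorithm does, $\|W^TZ\|\leq\sup_{v\in\mathcal U}\|Z^Tv\|$. Under $P_0$ both $Z$ and $Z^TZ-S$ are martingales, so this supremum and $\|Z^TZ-S\|$ are submartingales. At time $t$ the matrix $\sqrt NZ$ is Gaussian and $S=I$. The standard singular value bounds \cite[Theorem 4.6.1]{Ver18} and Lemma~\ref{lem:width} then give
\[
\E\|Z^TZ-I\|\leq C\sqrt{t/N},\qquad\E\sup_{v\in\mathcal U}\|Z^Tv\|\leq C\sqrt{(tp\log2d)/N}.
\]
By Doob's maximal inequality, \eqref{eq:good} fails at some time with probability at most $C\beta^2\sqrt{t/N}+C\beta\sqrt{(tp\log2d)/N}$. This is at most $0.1$ by our bound on $t$.

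\medskip\noindent\textbf{Step 4: Bounding the posterior.}
Assume \eqref{eq:good}, and put $y=x-\beta Za$. Then $W^Ty=a-\beta W^TZa$, so $\|a\|\leq2\|y\|$. It follows from \eqref{eq:Q} that $Q(x)\geq\|y\|^2/2$. Since $\|Z\|\leq1.01$ and $\beta\geq7$, we have $\|x\|\leq\|y\|+\beta\|Z\|\|a\|\leq3\beta\|y\|$. Also $\inner wx$ is a coordinate of $a$. Hence
\begin{equation}\label{eq:Qlower}
Q(x)\geq\frac{\|x\|^2}{18\beta^2}\qquad\text{and}\qquad Q(x)\geq\frac{\inner wx^2}8 .
\end{equation}

Let $E$ be the span of the columns of $W$ and $Z$, of dimension $m\leq2t$, and let $Q_E$ be the matrix of the form $Q$ on $E$. The quantity $Q(u)-\|u\|^2$ depends only on $x=\Pi_Eu$. So the posterior density of $x$ on the unit ball of $E$ is proportional to $e^{-V(x)}$, where
\[
V(x)=-\frac{N-m-2}2\log(1-\|x\|^2)+\frac N2\big(Q(x)-\|x\|^2\big).
\]
Our bound on $t$ implies $m+2\leq N/(36\beta^2)$. Thus, by \eqref{eq:Qlower},
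\[
\nabla^2V\succeq(N-m-2)I+N(Q_E-I)=NQ_E-(m+2)I\succeq\tfrac N2Q_E .
\]
The Brascamp--Lieb inequality \cite{BL76} says that a density proportional to $e^{-V}$ with $\nabla^2V\succeq H\succ0$ has covariance at most $H^{-1}$. As $V$ is even, the posterior second moment $\Gamma_E$ of $x$ satisfies $\Gamma_E\preceq\frac2NQ_E^{-1}$. By \eqref{eq:Qlower} we get $\|\Gamma_E\|\leq36\beta^2/N$ and $w^T\Gamma_Ew\leq16/N$.

\medskip\noindent\textbf{Step 5: Adding up.}
Given $x$, the component $u-x$ is symmetric about zero. Since $w\in E$, this gives $\Gamma w=\Gamma_Ew$. By \eqref{eq:drift},
\[
\|b_s\|^2\leq N\beta^2\,\|\Gamma_E\|\,w^T\Gamma_Ew\leq576\beta^4/N .
\]
So on the event of Step 3 we have $\mathcal E\leq576t\beta^4/N\leq0.01$. Lemma~\ref{lem:energy} gives $\TV(P_0,P_1)\leq0.21$, a contradiction.
\end{proof}

\section{Overlaps with tensors of low rank}

The trace can be estimated with a number of queries that does not depend on $n$, so it calls for a different kind of lower bound. In this section we show that tensors of low rank inherit the small typical overlaps of Kronecker vectors. We work over $\C$.

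\begin{thm}\label{thm:overlap}
Let $v=v_1\otimes\cdots\otimes v_q$, where the $v_i\in\C^n$ are independent and $\E|a^*v_i|^{4/3}\leq\nu$ for every unit vector $a\in\C^n$. Then every unit vector $w\in\C^N$ of rank at most $t$ satisfies
\[
\E|w^*v|^{4/3}\leq t^{1/3}\nu^q .
\]
\end{thm}

For $S\subseteq[q]$ and $y\in\C^N$, let $y_S$ be $y$ reshaped into a matrix, with rows indexed by the factors in $S$ and columns by the others. Let $u=u_1\otimes\cdots\otimes u_q$ have independent factors, uniform on the sphere of radius $\sqrt n$ in $\C^n$. Put $\kappa=2n/(n+1)$. The following identity is standard; compare \cite{HM13,MA23}.

\begin{lem}\label{lem:fourth}
For all $y\in\C^N$ we have $\E|u^*y|^4=\kappa^q\,2^{-q}\sum_{S\subseteq[q]}\|y_S\|_4^4$.
\end{lem}

\begin{proof}
By unitary invariance, $\E(u_iu_i^*)^{\otimes2}=\frac\kappa2(I+F_i)$, where $F_i$ swaps the two copies of the $i$th factor. Expand the tensor product over $i$. The term that swaps exactly the factors in $S$, evaluated on $y\otimes y$, equals $\Tr((y_Sy_S^*)^2)=\|y_S\|_4^4$.
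\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Each matrix $w_S$ has rank at most $t$ and Frobenius norm one, so $\|w_S\|_{4/3}\leq t^{1/4}$. By H\"older's inequality for Schatten norms, $|w^*y|^4\leq t\|y_S\|_4^4$ for all $y$ and $S$. Averaging over $S$ and using Lemma~\ref{lem:fourth} gives
\begin{equation}\label{eq:dual}
|w^*y|\leq t^{1/4}\kappa^{-q/4}\,(\E|u^*y|^4)^{1/4}.
\end{equation}

For a complex function $h$ of $v_i$, define a function of $u_i$ by $(K_ih)(u_i)=u_i^*\,\E[h(v_i)v_i]$. H\"older's inequality gives
\[
\|\E[h(v_i)v_i]\|=\sup_{\|a\|=1}|\E[h(v_i)\,a^*v_i]|\leq\nu^{3/4}\|h\|_{L^4}.
\]
By the one-factor case of Lemma~\ref{lem:fourth}, $K_i$ has norm at most $\kappa^{1/4}\nu^{3/4}$ from $L^4$ to $L^4$. Applying these operators one variable at a time, and using Fubini's theorem, we see that $K=K_1\otimes\cdots\otimes K_q$ has norm at most $\kappa^{q/4}\nu^{3q/4}$.

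Now let $h$ be a function of $(v_1,\ldots,v_q)$ with $\|h\|_{L^4}\leq1$, and take $y=\E[hv]$. Then $u^*y=(Kh)(u_1,\ldots,u_q)$, so \eqref{eq:dual} gives
\[
|\E[h\,w^*v]|=|w^*y|\leq t^{1/4}\nu^{3q/4}.
\]
The supremum of the left side over $h$ is $(\E|w^*v|^{4/3})^{3/4}$.
\end{proof}

\begin{corollary}\label{cor:span}
Let $v$ be a Kronecker product of independent uniform vectors on the sphere of radius $\sqrt n$. In $\C^n$ the hypothesis of Theorem~\ref{thm:overlap} holds with $\nu=\mu:=\frac35\,2^{2/3}<0.953$. In $\R^n$ with $n\geq3$ it holds with $\nu=0.97$. In both cases, if $\mathcal W$ is spanned by $t$ Kronecker vectors, then
\[
\pr\big(\|\Pi_{\mathcal W}v\|^2\geq0.98^q\big)\leq t^{4/3}\,0.99^q .
\]
\end{corollary}

\begin{proof}
If $B\sim\mathrm{Beta}(1,k-1)$, then
\[
f(k):=\E(kB)^{2/3}=\frac{k^{2/3}\,\Gamma(5/3)\,\Gamma(k)}{\Gamma(k+2/3)} .
\]
The digamma function $\psi$ is concave, so $\psi(k+\frac23)-\psi(k)\geq\frac23(\psi(k+1)-\psi(k))=\frac2{3k}$. Hence $f$ is non-increasing.

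In the complex case $|a^*v_i|^2$ is distributed as $kB$ with $k=n$, and $f(n)\leq f(2)=\mu$. In the real case $|a^*v_i|^2=v_i^T\mathrm{Re}(aa^*)v_i$, and $\mathrm{Re}(aa^*)$ is PSD with trace one and rank at most two. So in suitable coordinates $x_1,\ldots,x_n$ for $v_i$, this equals $\alpha x_1^2+(1-\alpha)x_2^2$ with $0\leq\alpha\leq1$. By concavity and symmetry its moment of order $2/3$ is largest at $\alpha=1/2$. There it equals $f(n/2)\leq f(3/2)<0.97$.

The vectors in an orthonormal basis of $\mathcal W$ have rank at most $t$. By subadditivity of $x\mapsto x^{2/3}$ and Theorem~\ref{thm:overlap}, $\E\|\Pi_{\mathcal W}v\|^{4/3}\leq t^{4/3}\,0.97^q$. Markov's inequality finishes the proof, since $0.97\cdot0.98^{-2/3}<0.99$.
\end{proof}

\begin{rmk}
The conclusion fails for real factors when $n=2$. Let $\mathcal W$ be spanned by $(1,s)^{\otimes q}$ for $s=0,\ldots,q$. By interpolation, its complexification contains the unit vector $a^{\otimes q}$, where $a=(1,\sqrt{-1})/\sqrt2$. Every real $v_i$ of length $\sqrt2$ has $|a^*v_i|=1$. So $\|\Pi_{\mathcal W}v\|\geq1$ always. For this reason we use complex factors below, although our hard instances are real.
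\end{rmk}

\section{The trace}

\subsection{An upper bound}

The estimator below is the complex one of \cite{MA23}. We record it because it can be run with real queries.

\begin{prop}\label{prop:traceupper}
There is a non-adaptive $2$-estimator for the trace that makes $O(q2^q)$ real Kronecker queries.
\end{prop}

\begin{proof}
With $u$ as in Lemma~\ref{lem:fourth}, we have $\E u^*Au=\Tr A$. That lemma gives $\E|u^*y|^4\leq2^q\|y\|^4$. Summing over the eigenvectors of $A$ with the triangle inequality in $L^2$, we get $\E(u^*Au)^2\leq2^q(\Tr A)^2$. So with probability $2/3$, the mean of $O(2^q)$ samples lies in $(1\pm\frac13)\Tr A$, and we output $3/4$ of it. Each $Au$ is obtained from $q+1$ real queries by interpolation, as in the introduction.
\end{proof}

\subsection{Lower bounds}

\begin{thm}\label{thm:tracelower}
If a $\lambda$-estimator for the trace makes $t$ Kronecker queries, then $\lambda t^4\geq c\cdot1.03^q$.
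\end{thm}

It suffices to treat $n=2$. Indeed, we can embed $\R^2$ in each factor $\R^n$ and extend the input by zero. This preserves the trace, and a Kronecker query to the larger matrix is simulated by one to the smaller. So from now on $N=2^q$, and $\mathcal V_t$ refers to real Kronecker vectors. We first build the list of candidate spikes.

\begin{lem}\label{lem:list}
Let $\theta=1000\,t^3\mu^{3q/2}$. There are $J\leq Ct^3q\log q$ vectors $u_1,\ldots,u_J\in\R^N$, with $N/2\leq\|u_j\|^2\leq N$, such that the following holds. For every subspace $\mathcal W$ spanned by $t$ Kronecker vectors, at most $J/50$ indices $j$ have $\|\Pi_{\mathcal W}u_j\|^2>\theta$.
\end{lem}

\begin{proof}
Let $v$ be the complex Kronecker vector of Corollary~\ref{cor:span}. For $w\in\mathcal V_t$, consider the event $|w^*v|^2>(\theta/t)\|w\|^2$. By Theorem~\ref{thm:overlap} and Markov's inequality, it has probability at most
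\[
t^{1/3}\mu^q(\theta/t)^{-2/3}=\frac1{100t}.
\]
It is defined by a polynomial inequality of degree $2q$ in the $2tq$ real parameters of $w$. By (VC), these events have VC dimension at most $D=Ctq\log q$. For $J$ independent copies of $v$, the expected largest deviation between empirical and true probabilities is at most $C\sqrt{D/J}$ \cite[Theorem 8.3.23]{Ver18}. So for some $J=O(t^2D)$, there is a sample in which every one of these events has frequency at most $1/(50t)$.

Let $u_j$ be the longer of the real and imaginary parts of the $j$th sample point. Its overlap with a real $w$ is no larger than that of the sample point. Now take a union bound over an orthonormal basis of $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tracelower}]
Take the list from Lemma~\ref{lem:list}. Let $r=\lceil Ctq\log q\rceil$ with $C$ large, and let $K=100\sqrt{\lambda r}$. We will show that
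\begin{equation}\label{eq:goal}
2K^2\sqrt{\theta J}>0.01 .
\end{equation}
The left side is at most $C\lambda t^4(q\log q)^{3/2}\mu^{3q/4}$, and $\mu^{-3/4}>1.037$, so this proves the theorem. Suppose that \eqref{eq:goal} fails. Then $\eps:=(\theta/J)^{1/4}$ is at most $1$.

\medskip\noindent\textbf{Step 1: The inputs.}
Put
\[
\Sigma=I+\frac1J\sum_{j=1}^Ju_ju_j^T .
\]
Then $\Sigma\succeq I$ and $\Tr\Sigma\leq2N$, and $u_j^T\Sigma^{-1}u_j\leq J$ for each $j$. Let $\Delta=\diag(1,\ldots,1,\eps)$ have size $r+1$, and let $e$ be the last coordinate vector of $\R^{r+1}$. The input is the PSD matrix
\[
A=\Sigma^{1/2}H\Delta^2H^T\Sigma^{1/2}.
\]
In the null case $H=G$, an $N\times(r+1)$ Gaussian matrix. In the $j$th planted case
\[
H=G+z_je^T,\qquad z_j=\frac K\eps\,\Sigma^{-1/2}u_j .
\]

We have $\Tr A=\|\Sigma^{1/2}H\Delta\|_F^2$. By Markov's inequality, $\|\Sigma^{1/2}G\Delta\|_F\leq20\sqrt{Nr}$ with probability $0.99$. Planting adds $Ku_je^T$ to this matrix, and $\|Ku_je^T\|_F\geq70\sqrt{\lambda Nr}$. So with probability $0.99$ the trace is at most $400Nr$ in the null case and at least $2500\lambda Nr$ in each planted case. The estimator therefore separates the null case from every planted case by at least $0.3$ in total variation.

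\medskip\noindent\textbf{Step 2: Reduction to linear measurements.}
On a query $x$ we reveal $H^T\Sigma^{1/2}x$. This determines $y=\Delta^2H^T\Sigma^{1/2}x$, and we then reveal $Hy$. The algorithm can compute $Ax=\Sigma^{1/2}Hy$. Every revealed number is an adaptively chosen linear measurement of $H$. Let $P_0,P_1,\ldots,P_J$ be the laws of the resulting transcript in the null and planted cases.

Let $\mathcal M$ be the span of the measurement matrices, and orthonormalize these matrices in order as $M_1,M_2,\ldots$, discarding redundant ones. Given the past, $\inner H{M_i}$ is normal with variance one. Its mean is $0$ under $P_0$ and $\inner{z_je^T}{M_i}$ under $P_j$. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:tvj}
\TV(P_0,P_j)\leq P_0\big(\|\Pi_{\mathcal M}(z_je^T)\|_F^2>0.01\big)+0.11 .
\end{equation}

Let $\mathcal W$ be the span of the queries, and put $\mathcal X=\Sigma^{1/2}\mathcal W$ and $\mathcal Y=\Delta^2H^T\mathcal X$. The orthogonal complement of $\mathcal M$ is $\mathcal X^\perp\otimes\mathcal Y^\perp$. Therefore
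\begin{equation}\label{eq:split}
\|\Pi_{\mathcal M}(z_je^T)\|_F^2\leq\|\Pi_{\mathcal X}z_j\|^2+\|z_j\|^2\,\|\Pi_{\mathcal Y}e\|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: Bounding the two projections.}
Since $\Sigma\succeq I$,
\[
\|\Pi_{\mathcal X}z_j\|=\frac K\eps\sup_{0\neq w\in\mathcal W}\frac{|\inner{u_j}{w}|}{\|\Sigma^{1/2}w\|}\leq\frac K\eps\|\Pi_{\mathcal W}u_j\| .
\]
By Lemma~\ref{lem:list}, on every transcript the first term of \eqref{eq:split} is at most $K^2\theta/\eps^2$ for all but $J/50$ indices $j$.

For the second term we work under $P_0$, and write $H=[G_0\ \,g]$ with $g$ the last column. Apply Lemma~\ref{lem:width} with $M=\Sigma^{1/2}$ to both $G_0$ and $g$. By Markov's inequality and the choice of $r$, with probability $0.99$ every unit vector $v\in\Sigma^{1/2}\mathcal V_t$ satisfies
\[
|\inner gv|\leq\sqrt r/2\leq\|G_0^Tv\| .
\]
Every $y\in\mathcal Y$ has the form $(G_0^Tv,\ \eps^2\inner gv)$ with $v\in\Sigma^{1/2}\mathcal V_t$. On this event we thus have $|\inner ye|\leq\eps^2\|y\|$ for all $y\in\mathcal Y$, that is, $\|\Pi_{\mathcal Y}e\|\leq\eps^2$. As $\|z_j\|^2\leq K^2J/\eps^2$, the second term of \eqref{eq:split} is at most $K^2J\eps^2$.

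\medskip\noindent\textbf{Step 4: Averaging over the list.}
When both bounds hold, \eqref{eq:split} is at most
\[
K^2\theta/\eps^2+K^2J\eps^2=2K^2\sqrt{\theta J}\leq0.01 .
\]
The law $P_0$ does not depend on $j$. Averaging \eqref{eq:tvj} therefore gives
\[
\frac1J\sum_{j=1}^J\TV(P_0,P_j)\leq0.02+0.01+0.11<0.3,
\]
which contradicts Step 1.
\end{proof}

\section{Conclusion and Open Problems}

Neither adaptivity nor cancellation between queries avoids the exponential cost of the Kronecker model. For the spectral norm at constant accuracy, simulating the power method is optimal up to logarithmic factors. For the trace, the cost is exponential in $q$ but can be bounded independently of $n$. Some questions remain.

\begin{itemize}
\item What is the base of the exponent for the trace? Our bounds place it between $1.007$ and $2$. A version of Theorem~\ref{thm:overlap} for moments below $4/3$ would improve the lower bound.
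\item For small $n$ and large $\lambda$, the additive $11^q$ in Theorem~\ref{thm:sketch} dominates, and our spectral norm bounds do not match. What is the complexity in that range?
\item Our hard instance for the spectral norm has no short description. How many structured queries are needed if $A$ is promised to be a tensor network of moderate size?
\end{itemize}

\end{document}
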